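\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}

\title[Newtonian gases with finite-range noise]
{Ergodicity at All Densities for Newtonian Gases with Finite-Range
Conservative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The stationary states of infinitely many Newtonian particles in
$\R^d$, $d\ge2$, are studied. The particles interact through a
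repulsive pair potential and through a finite-range noise which
conserves momentum and energy. It is proved that every translation
invariant state of finite energy and entropy density, stationary for
the Liouville operator and reversible for the noise, is a mixture of
Gibbs states. No lower bound on the density is imposed, and the
kinetic energy is the classical one. The main ingredients are a
decomposition of the gas into droplets, an exact free transport
equation for transparent particles, and a superexponential bound on
their correlation functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a gas of infinitely many particles in
$\R^d$, $d\ge2$, governed by Newton's equations \cite{LO, OVY, Sp}:
\begin{equation}\label{newton}
\dot q_i=p_i,\qquad \dot p_i=f_i:=-\sum_{j\ne i}\nabla V(q_i-q_j).
\end{equation}
Here $q_i$ is the position and $p_i$ the velocity of the $i$-th
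particle. The potential $V$ is smooth, radial and nonincreasing in
$|q|$, and it vanishes for $|q|\ge R_0>0$. The Liouville operator of
\eqref{newton} is
$$L=\sum_i\left(p_i\cdot\nabla_{q_i}+f_i\cdot\nabla_{p_i}\right).$$
The particles are also subject to a noise which rotates the relative
velocity $p_{ij}=p_i-p_j$ of two nearby particles. Its generator is
\begin{equation}\label{noise}
\sum_{i<j}a(q_i-q_j)\sum_J\left(X^J_{ij}\right)^2,\qquad
X^J_{ij}=Jp_{ij}\cdot(\nabla_{p_i}-\nabla_{p_j}),
\end{equation}
where $J$ runs over a basis of the antisymmetric matrices, and
$a(q)>0$ exactly when $|q|<R_1$. The noise conserves momentum and
energy and does not move the particles. Its range is finite, and we
assume
$$R_1>2R_0.$$

Our aim is to classify the translation invariant stationary states of
finite entropy density. The system is called \emph{ergodic} if all of
them are mixtures of Gibbs states. This property is the basis of the
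derivation of the Euler equations by Olla, Varadhan and Yau
\cite{OVY}, where it is obtained from a noise connecting particles at
arbitrarily large microscopic distances. Noise of finite range was
treated in $\R^3$ by Liverani and Olla \cite{LO}; see also \cite{FLO}.
The hypotheses of their theorem include an almost sure lower bound, of
order $R_1^{-3}$, on the density of particles. To our knowledge the
case of a dilute gas, in which most particles feel neither force nor
noise at a given instant, has remained open. We prove ergodicity at
every density and in every dimension $d\ge2$; see Theorem \ref{mt}.

Although the noise acts only on the velocities, its commutators with
$L$ act on the positions, and they allow one to deform a cluster of
nearby particles. This idea is due to \cite{LO}. For the classical
kinetic energy the deformations preserve the center of mass, so a
cluster of $n$ particles reaches only to a distance of about $nR_1/2$.
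By collecting the particles within its reach, a cluster may grow, and
in this way the gas is divided into sets which we call droplets. An
infinite droplet forces the Gibbs property. The main difficulty is to
rule out that all droplets are finite. No decay of correlations is
available, so every large cluster could a priori be surrounded by a
vacuum. Moreover, the velocities are unbounded, and our moment
assumptions provide no flow for \eqref{newton} with which such a
vacuum could be refilled.

We get around this difficulty without constructing any flow. If all
droplets are finite, the state depends only on their conserved
quantities. We can then make $N$ particles transparent, by deleting
their interactions, and we show that their correlation function
satisfies the free transport equation exactly. As soon as the noise
acts at all, free transport gives a lower bound $C^{-N}$ for this
function on a small ball. On the other hand, a compact droplet of $N$
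particles can spread over a ball with radius of order $N$, and this
yields the upper bound $C^NN^{-5N/12}$. The two bounds are
incompatible. What remains is a gas without encounters, which is
excluded by the entropy bound.

For lattice systems with conservative noise, ergodicity was proved in
\cite{FFL}. For the deterministic gas it is an outstanding open
problem; see \cite{GS} for states which are assumed to be of Gibbsian
type, and \cite{ES} for the ideal gas. The merging of balls with
additive radii used below is the construction behind the circle
covering theorem of \cite{GG}. The growth of a large droplet is
similar to that of a critical droplet in bootstrap percolation
\cite{AL}, and the transparent particles are a microcanonical version
of the test particles of \cite{W}.

The paper is arranged in the following way. Section 2 contains the
notation and the geometry of droplets. In Section 3 the hypotheses are
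rewritten in terms of vector fields and the main theorem is stated.
Section 4 treats finite droplets by means of the transparent
particles. The theorem is proved in Section 5, and the Appendix
(Section 6) contains two lemmas on finitely many particles.

\bigskip

\section{Basic Properties of States and Droplets}

The letter $C$ stands for a constant which may change from line to
line. We write $B(y,r)$ for an open ball, $B_r=B(0,r)$, and
$$c:=R_1/2>R_0.$$
A configuration $\omega=\{x_i\}$, $x_i=(q_i,p_i)$, has a finite number
$n_B(\omega)$ of particles in each bounded set $B\subset\R^d$. A
\emph{state} is a probability measure $\mu$ on configurations, with
expectation $\Ex$. Its Campbell measures are defined by
$$\int G\,d\cC_m=\Ex\sum G\big(x_1,\dots,x_m,\,
\omega\setminus\{x_1,\dots,x_m\}\big),$$
where the sum is over the ordered $m$-tuples of distinct particles. For
translation invariant states we use the mass transport principle: if
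mass is moved by a translation covariant rule, then the expected masses
sent from and received by the unit cube are equal.

A \emph{test function} is a bounded function which depends only on the
particles in a bounded region, is smooth for each fixed number of
particles, and has uniformly bounded first derivatives with respect to
each particle.

\begin{Definition}
Let $z\ge0$, $u\in\R^d$ and $\theta>0$. Let $g_{u,\theta}$ be the
Gaussian density with mean $u$ and covariance $\theta\,{\rm Id}$, and
let $U(q|\eta)=\sum_{j\in\eta}V(q-q_j)$. A state $\mu$ is a \emph{Gibbs
state} with these parameters if
\begin{equation}\label{gnz}
\cC_1(dx,d\eta)=z\,e^{-U(q|\eta)/\theta}g_{u,\theta}(p)\,dx\,\mu(d\eta).
\end{equation}
\end{Definition}

This is equivalent to the DLR equations \cite{NZ}. The value $z=0$
gives the empty configuration.

Two particles are \emph{in contact} if their distance is less than
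$2c$. A set of particles is \emph{connected} if its contact graph is
connected, and a \emph{cluster} is a maximal connected set. For a
finite nonempty set $A$ of particles, put
$$Q_A=\frac1{|A|}\sum_{i\in A}q_i,\qquad P_A=\sum_{i\in A}p_i,\qquad
K_A=\frac12\sum_{i\in A}\Big|p_i-\frac{P_A}{|A|}\Big|^2,$$
and call $D(A)=B(Q_A,c|A|)$ the \emph{ball of $A$}.

\begin{Definition}
\emph{Drops} are defined recursively. A single particle is a drop, and
the union of two disjoint drops whose balls intersect is a drop.
\end{Definition}

Being a drop is an open condition on the positions.

\begin{Lemma}\label{drop}
Drops have the following properties.
\begin{itemize}
\item[(a)] If $S$ is a drop, then $D(A)\subset D(S)$ for every nonempty
$A\subset S$. In particular, $|q_i-Q_S|\le c(|S|-1)$ for $i\in S$.
\item[(b)] If a configuration is partitioned into drops with disjoint
balls, then every drop is contained in one of them.
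\item[(c)] The union of two intersecting drops is a drop, and finite
connected sets are drops. A drop remains a drop if a drop contained in
it is replaced by another one with the same size and center.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Fix a unit vector $e$ and let $h(A)=e\cdot Q_A+c|A|$. We show
$h(A)\le h(S)$ by induction. Let $S=S_1\cup S_2$ be as in the
definition, $n_l=|S_l|$ and $a_l=|A\cap S_l|$. Since
$|Q_S-Q_{S_1}|<cn_2$, we have $h(S_1)\le h(S)$, and likewise
$h(S_2)\le h(S)$. By the induction hypothesis,
$$|A|\big(h(A)-h(S)\big)\le a_1\big(h(S_1)-h(S)\big)
+a_2\big(h(S_2)-h(S)\big)+2ca_1a_2.$$
The right side is affine in each $a_l\in[0,n_l]$. It vanishes at
$(n_1,n_2)$ and is nonpositive at the other three corners, so it is
nonpositive.

(b) If two drops lie in different parts, then their balls are disjoint
by (a). The claim follows by induction.

(c) Start from the single particles of the union, and merge sets with
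intersecting balls as long as possible. By (b) only one set is left.
Since a pair in contact is a drop, so is a finite connected set. For the
last claim, start from the new inner drop and the remaining single
particles, and merge as long as possible. The same mergers are allowed
before the replacement, so by (b) only one set is left.
\end{proof}

By (c), belonging to a common drop is an equivalence relation. Its
classes are called \emph{droplets}. A finite set $S$ is a droplet if and
only if it is a drop and $D(S)$ is disjoint from the balls of all drops
formed by the other particles.

A \emph{cold move} is a continuous deformation of the positions of one
finite cluster, during which it stays connected, its center is fixed,
its potential energy does not increase, and its distance from all other
particles stays larger than $R_0$. In a sequence of cold moves, clusters
can merge but do not split.

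\begin{Lemma}\label{gather}
Let $S$ be a drop in a configuration with distinct positions. There is
a sequence of cold moves of clusters meeting $S$ for which one of the
following holds:
\begin{itemize}
\item[(i)] after finitely many moves, $S$ lies in one finite cluster;
\item[(ii)] after finitely many moves, an infinite cluster meets $S$;
\item[(iii)] the sequence is infinite, the clusters meeting $S$ stay
finite, and the size of the largest one tends to infinity.
\end{itemize}
At each stage, the ball of a finite cluster contains the initial
positions of its particles.
\end{Lemma}

\begin{proof}
Cold moves preserve the balls of clusters, and two clusters in contact
have intersecting balls. Hence every finite cluster obtained on the way
is a drop of the initial configuration, with the same ball. This proves
the last claim.

Suppose that neither (i) nor (ii) has occurred yet. By Lemma
\ref{drop}(b), two clusters meeting $S$ have intersecting balls. Using
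Lemma \ref{chain}, stretch them one after the other into chains on a
line through their centers, with spacing close enough to $2c$. The two
chains would be in contact, so a new contact appears during these
moves. We stop just after it appears, and repeat. Each round decreases
the number of clusters meeting $S$ or increases their total size. If
the procedure does not end, we obtain (iii).
\end{proof}

\bigskip

\section{Reformulation and Main Results}

Let $\pi$ be the Poisson state with intensity $g_{0,1}(p)\,dq\,dp$. A
subscript $\Lambda$ denotes the restriction of a state to the particles
in $\Lambda\subset\R^d$.

\begin{Definition}
A state $\mu$ is \emph{admissible} if
\begin{itemize}
\item[(H1)] $\mu$ is translation invariant, and
$\Ex\big[n_{B_1}^2+\sum_{q_i\in B_1}|p_i|^2\big]<\infty$;
\item[(H2)] $\mu_\Lambda\ll\pi_\Lambda$ for every cube $\Lambda$;
\item[(H3)] $\Ex[LF]=0$ for every test function $F$;
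\item[(H4)] the restriction of $\cC_2$ to $\{|q_1-q_2|<R_1\}$ is
invariant under the rotations of $p_1-p_2$ with $p_1+p_2$ fixed.
\end{itemize}
It has \emph{finite entropy density} if the relative entropy satisfies
${\rm Ent}(\mu_\Lambda|\pi_\Lambda)\le C|\Lambda|$ for all cubes of side
at least one.
\end{Definition}

Condition (H1) makes the energy density finite and $LF$ integrable.
Condition (H4) expresses reversibility for the noise \eqref{noise}. By
(H2), the positions, and also the velocities, are almost surely
pairwise distinct.

We first turn (H3) and (H4) into statements about finitely many
particles. Disintegrate
$$\cC_m(dx,d\eta)=\sigma^\eta(dx)\,\kappa(d\eta).$$
The measure $\cC_m$ is finite on the sets where $q_1,\dots,q_m\in B_R$
and $n_{B_R}(\eta)\le k$. Thus $\sigma^\eta$ is a symmetric Radon measure
on $(\R^{2d})^m$. We regard it as a generalized function.

Let $\varphi(x)$ be smooth with compact support in $\{|q_i-q_j|<2c\}$.
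Let $G(\eta)$ be a test function which vanishes when $n_{B_R}(\eta)$ is
large, where $R$ is large. The sum of $\varphi G$ over all $m$-tuples is
a test function, and so is that of $(X\varphi)G$, where $X=X^J_{ij}$.
Hence $\int LX(\varphi G)\,d\cC_m=0$ by (H3), while
$\int XL(\varphi G)\,d\cC_m=0$ by (H4). The commutator
\begin{equation}\label{comm}
[X^J_{ij},L]=Jp_{ij}\cdot(\nabla_{q_i}-\nabla_{q_j})
-J(f_i-f_j)\cdot(\nabla_{p_i}-\nabla_{p_j})
\end{equation}
does not act on $\eta$, and like $X^J_{ij}$ it is divergence free.
Therefore, for almost every $\eta$,
\begin{equation}\label{null}
X^J_{ij}\sigma^\eta=0,\qquad [X^J_{ij},L]\sigma^\eta=0
\qquad\text{on }\{|q_i-q_j|<2c\}.
\end{equation}

Fix such an $\eta$, and let $H(x)$ be the energy of the $m$ particles,
including their interaction with $\eta$. For $A\subset\{1,\dots,m\}$ set
$$\Pi_A(x)=\big((x_i)_{i\notin A},\,Q_A,\,P_A,\,H\big).$$
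This map is a submersion where $K_A>0$. An \emph{$A$-field} is a smooth
vector field annihilating $\Pi_A$, and an \emph{$A$-path} is a path along
which $\Pi_A$ is constant.

\begin{Definition}
The set $A$ is \emph{linked} at $x$ if $K_A(x)>0$ and, near $x$, every
$A$-field annihilates $\sigma^\eta$. Equivalently, near $x$ the
generalized function $\sigma^\eta$ depends only on $\Pi_A$.
\end{Definition}

Lemma \ref{link} in the Appendix shows that connected sets with $K_A>0$
are linked, that unions of intersecting linked sets are linked, and
that linking can be carried along paths.

Call a finite set $T$, $|T|\ge2$, \emph{gatherable} if, after some finite
sequence of cold moves, $T$ is connected and contains every moved
cluster which it meets. This notion depends only on the positions.

\begin{Lemma}\label{gl}
Let $T$ be gatherable, and suppose that the $m$ particles include $T$
and all moved particles. If their velocities are pairwise distinct,
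then $T$ is linked at the initial configuration.
\end{Lemma}

\begin{proof}
Consider the cold move of a cluster $A$, $|A|\ge2$. At its start
$K_A>0$: either $A$ contains a cluster moved earlier, or its velocities
are the initial ones. We lift the move to an $A$-path by rescaling the
velocities $p_i-P_A/|A|$. Since the potential energy does not increase,
$K_A$ does not decrease. By Lemma \ref{link}(c), $A$ is linked along
this path. For the same reasons $T$ is linked at the final
configuration. Now go back through the moves with Lemma \ref{link}(a).
\end{proof}

Our main result is the following.

\begin{Theorem}\label{mt}
Let $d\ge2$ and $R_1>2R_0$, and let $\mu$ be admissible.
\begin{itemize}
\item[(a)] The state $\mu$ is a convex combination of a mixture of
translation invariant Gibbs states and of a state under which no two
free trajectories $q_i+tp_i$, $t\in\R$, are ever at distance less than
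$R_1$.
\item[(b)] If $\mu$ has finite entropy density, then $\mu$ is a mixture
of translation invariant Gibbs states.
\end{itemize}
\end{Theorem}

\begin{Remark}
No assumption is made on the density, the temperature, the decay of
correlations, or the uniqueness of Gibbs states. As in \cite{LO},
stationarity and reversibility are separate hypotheses. For bounded
velocities they are deduced in \cite{FLO} from stationarity for the
combined dynamics; we do not address that question. The density
hypothesis of \cite{LO} was recalled in Section 1 from memory and
without its constant. No result of \cite{LO} is used in the proofs.
\end{Remark}

\bigskip

\section{Estimates for Transparent Particles}

This section is devoted to the case of finite droplets.

\begin{Proposition}\label{p1}
Let $\mu$ be admissible, and suppose that almost surely all droplets are
finite. Then almost surely no two free trajectories $q_i+tp_i$ are ever
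in contact.
\end{Proposition}

The \emph{data} of a droplet are $\dd=(n,Q,P,E)$: its size, its center,
its momentum, and its internal energy $E=K+U$, where $U$ is its
potential energy. The balls of different droplets are disjoint. This has
two consequences. First, at most $C(R)$ of these balls meet $B_R$.
Second, by mass transport and (H1),
\begin{equation}\label{pack}
|B_c|\,\Ex\sum_{Q\in[0,1)^d}n^d\le1,\qquad
\Ex\sum_{Q\in[0,1)^d}\big(|P|+E\big)<\infty,
\end{equation}
where the sums run over droplets.

For $\Gamma\subset\{1,\dots,n\}$, let $U_\Gamma$ be the potential energy
of $n$ particles with all terms involving $\Gamma$ deleted. The particles
in $\Gamma$ are called \emph{transparent}. For $n\ge2$ and
$\Gamma=\{1,\dots,k\}$, disintegrate the Lebesgue measure on the set of
drops of $n$ particles with respect to $(Q,P,K+U_\Gamma)$, and denote the
measures on the fibers by $\lambda^k_\dd$. Up to a constant depending
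only on $n$ and $d$, the positions have under $\lambda^k_\dd$ the density
\begin{equation}\label{w}
w(U_\Gamma),\qquad w(s)=(E-s)^{d(n-1)/2-1}\,\mathbf 1_{s<E},
\end{equation}
on the drops with center $Q$. Given the positions, the velocities are
uniform on a sphere. The function $w$ is nonincreasing because $d\ge2$.
The total mass $Z_\dd$ of $\lambda^0_\dd$ is positive for $E>0$, since
there are chains without interaction. For $n=1$, let $\lambda^k_\dd$ be
the Dirac mass at $(Q,P)$.

\begin{proof}[Proof of Proposition \ref{p1}]
There are four steps. We identify the law inside the droplets, bound
the correlation functions of transparent particles from above, derive
their transport equation, and bound them from below.

\medskip
{\bf First Step: The Law of the Droplets.}\quad
We claim that, given the data of all droplets, the droplets are
independent with laws $\lambda^0_\dd/Z_\dd$.

Consider $\sigma^\eta$ for $m=n\ge2$. Let $O$ be the open set of drops
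$x$ with distinct positions and distinct velocities such that all
particles of $\eta$ are at distance more than $cn$ from the center. Apply
Lemma \ref{gather} to $x$ alone; only alternative (i) can occur. Next use
Lemma \ref{chain} to reach a standard chain, and then move the
velocities on their sphere to a standard point. The particles stay
within $c(n-1)$ of the center, so they never interact with $\eta$.

Thus $x$ is joined to a permutation of a point $x_*$ which depends only
on $(Q,P,E)$, by paths along which the moving set is linked. Near $x_*$,
$\sigma^\eta$ is a generalized function of $(Q,P,E)$. By Lemma
\ref{link}(a) and symmetry, it is the same function near $x$. Hence, on
$O$,
$$\sigma^\eta=\int\lambda^0_\dd\ \tau^\eta(dQ,dP,dE)$$
for some measure $\tau^\eta$. Coinciding positions or velocities are
negligible for both sides.

A drop $x$ is a droplet of $x\cup\eta$ under a condition which involves
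only $Q$ and $\eta$, and which keeps $\eta$ at distance at least
$c(n+1)$ from $Q$. So one droplet has the law $\lambda^0_\dd/Z_\dd$, given
its data and all other particles. Resampling finitely many droplets one
after the other proves the claim.

We now define a measure $\mu_N$ on configurations with $N$ labelled
transparent particles $x_1,\dots,x_N$. Draw the data of the droplets from
$\mu$, and sum over all assignments of the $N$ labels to droplets. Then
take the product, over the droplets, of the measures
$$\frac{n!}{(n-k)!}\,\frac{\lambda^k_\dd}{Z_\dd},$$
where $k\le n$ is the number of labels assigned to the droplet. Let $y_N$
be the marginal of $\mu_N$ on $(x_1,\dots,x_N)$.

\medskip
{\bf Second Step: Upper Bounds.}\quad
For a ball $B$, put
$$\cN_k(\dd,B)=\frac{n!}{(n-k)!}\,
\frac{\lambda^k_\dd\{q_1,\dots,q_k\in B\}}{Z_\dd}.$$
We show that, uniformly in $\dd$,
\begin{align}
\cN_k(\dd,B_R)&\le\frac{C(k,R)}{Z_\dd}\int\max_{i\le n}
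(1+|q_i|)^{-d-1}\,d\lambda^0_\dd\le C(k,R),\qquad k\ge1,\label{up1}\\
\cN_N(\dd,B_c)&\le C^NN^{-5N/12}\qquad\text{for large }N.\label{up2}
\end{align}
The case $n=1$ is trivial. For $n\ge2$, by \eqref{w},
\begin{equation}\label{sumG}
\cN_k(\dd,B)\int w(U)\,dq=k!\sum_{|\Gamma|=k}\int
\mathbf 1\{q_i\in B,\ i\in\Gamma\}\,w(U_\Gamma)\,dq,
\end{equation}
with integration over the drops with center $Q$. We estimate the right
side by spreading out a suitable set $S$ of particles.

\emph{Choice of $S$.} Let $B(o,c)$ contain a transparent particle, and
let $S_0$ be the set of particles in $B(o,c)$. Let $S_{j+1}$ be the set of
particles at distance less than $c(|S_j|+1)$ from $Q_{S_j}$. These are
increasing drops. Fix a large constant $m_*$, and stop at the first $j$
such that
$$S_{j+1}=S_j,\qquad\text{or}\qquad |S_j|\ge m_*\ \text{ and }\
|S_{j+1}|\le|S_j|^{3/2}.$$
Put $S=S_j$ and $m=|S|$. The particles of $S_{j+1}\setminus S$ are called
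obstacles. There are at most $m^{3/2}$ of them, and none if $m<m_*$. If
$j\ge1$, then $|S_{j-1}|\le\max(m_*,m^{2/3})$, and $D(S_{j-1})$ meets
$B(o,c)$. Therefore $S\subset B(o,r)$, where
\begin{equation}\label{rad}
r=c\ \text{ if }j=0,\qquad r=Cm^{2/3}\ \text{ in all cases}.
\end{equation}

\emph{New positions for $S$.} Fix the particles outside $S$; this also
fixes $Q_S$. Let $\mathcal G$ be the set of drops of $m$ particles with
center $Q_S$ whose particles interact neither with each other nor with
the particles outside $S$. We claim that its $d(m-1)$-dimensional volume
satisfies
\begin{equation}\label{vol}
|\mathcal G|\ge C^{-m}m^{23dm/24}.
\end{equation}
By Lemma \ref{drop}(a), only the obstacles have to be avoided. For
$m<m_*$, it suffices to perturb a chain with spacing $3c/2$.

Let $m\ge m_*$. Take $Q_S=0$ and $\delta=c/200$. Write $m=m'+2h$, where
$h$ is an integer and $m/24\le m'<m/24+2$. We first place $m'$ particles.
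Fix a large $t_0$, then a small $\beta$, and then $m_*$. By the
Hardy--Littlewood inequality, the points $y$ for which some ball $B(y,t)$
contains more than $\beta t^d$ obstacles fill a volume at most
$Cm^{3/2}/\beta$. Since $d\ge2$, we can choose $y\in B_{\delta m}$ which
is not such a point.

From the lattice $y+\frac{3c}2\mathbb Z^d$ remove the points within $2c$
of an obstacle. All points in $B(y,t_0)$ remain, and so do at least half
of those in $B(y,t)$, for every $t\ge t_0$. Hence the $l$-th nearest
remaining point is within $Cl^{1/d}$ of $y$, with $C$ independent of
$t_0$. Place one particle within $c/8$ of each of the $m'$ nearest
remaining points. These particles do not interact with each other or
with the obstacles. Those coming from $B(y,t_0)$ are connected, and each
further one lies in the ball of its predecessors, because $t_0$ is large.
So they form a drop. Its center $b$ satisfies $|b|\le2\delta m$, and its
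ball contains $B_{3\delta m}$.

Place the other $2h$ particles at the points
$$-\frac{m'b}{2h}+a_l\pm v_l,\qquad a_l,v_l\in B_{\delta m},\qquad
\sum_{l=1}^ha_l=0.$$
They lie in $B_{3\delta m}$, so the $m$ particles form a drop with center
$0$. The allowed $(a_1,\dots,a_{h-1})$ have volume at least
$h^{-d}|B_{\delta m}|^{h-1}$. Indeed, a convolution of indicators of
centered balls is radially nonincreasing, and here it is supported in
$B_{h\delta m}$. Given the $a_l$, choose the $v_l$ successively. Avoiding
interactions excludes for each $v_l$ a volume at most $Cm^{3/2}$, which is
less than $|B_{\delta m}|/2$. Multiplying these volumes gives
\eqref{vol}.

\emph{Comparison.} Replace the positions in $S$ by an element of
$\mathcal G$, and replace $\Gamma$ by $\Gamma'=\Gamma\setminus S$. The $n$
particles still form a drop, by Lemma \ref{drop}(c). Since $V\ge0$, the
new value of $U_{\Gamma'}$ is at most the old value of $U_\Gamma$, so the
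weight $w$ does not decrease. The old positions in $S$ fill a volume at
most $C^mr^{dm}$.

It remains to count the pairs $(S,\Gamma)$ compatible with a given new
configuration and a given $\Gamma'$. The set $S$ is a drop of size $m$,
its center lies in $B(o,r)$, and at most $m^{3/2}$ particles are within
$c(m+1)$ of this center. Any other such set whose center is within $c$ of
$Q_S$ consists of some of these particles. Hence there are at most
$Cr^d(em^{1/2})^m$ choices of $S$, and then at most $2^m$ choices of
$\Gamma\cap S$. Consequently, the part of the sum in \eqref{sumG} with
given $o$ and $m$ is at most
\begin{equation}\label{ind}
\ve_m\sum_{|\Gamma'|<k}\int\mathbf 1\{q_i\in B,\ i\in\Gamma'\}\,
w(U_{\Gamma'})\,dq,\qquad \ve_m=C^mr^{dm}m^{m/2-23dm/24}.
\end{equation}
By \eqref{rad} and $d\ge2$,
$$\ve_m\le C^mm^{-m/12}\ \text{ in all cases},\qquad
\ve_m\le C^mm^{-17m/12}\ \text{ for the part with }j=0.$$

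To prove \eqref{up1}, cover $B_R$ by finitely many balls $B(o,c)$ and use
induction on $k$. In the term $\Gamma'=\emptyset$ of \eqref{ind}, the new
configuration has a particle within $R+Cm$ of the origin. We may
therefore insert there the factor $C(R)m^{d+1}\max_i(1+|q_i|)^{-d-1}$,
and the sum over $m$ still converges.

For \eqref{up2}, take $o=0$ and $k=N\ge m_*$. Then $\Gamma\subset S_0$, so
only $\Gamma'=\emptyset$ occurs. Either $j=0$ and $m\ge N$, or $j\ge1$ and
$m>N^{3/2}$. Thus, for large $N$,
$$\cN_N(\dd,B_c)\le N!\Big(\sum_{m\ge N}C^mm^{-17m/12}
+\sum_{m>N^{3/2}}C^mm^{-m/12}\Big)\le C^NN^{-5N/12}.$$

By \eqref{up1}, $y_N$ is finite on sets of bounded positions. Particles in
$B_c$ belong to one droplet, so \eqref{up2} gives, for large $N$,
\begin{equation}\label{upper}
y_N\{q_1,\dots,q_N\in B_c\}\le C^NN^{-5N/12}.
\end{equation}

\medskip
{\bf Third Step: Free Transport.}\quad
We prove that
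\begin{equation}\label{free}
\int\sum_{i=1}^Np_i\cdot\nabla_{q_i}g\ dy_N=0
\qquad\text{for all }g\in C_c^\infty\big((\R^{2d})^N\big).
\end{equation}
Let $\tilde L$ be the Liouville operator without the interactions of the
transparent particles. The integrand in \eqref{free} is $\tilde Lg$. Let
$g$ be supported in $\{q_1,\dots,q_N\in B_R\}$.

\emph{Large droplets.} For $\ell\ge0$, let $\Theta_\ell$ be the sum of
$1+|P|/n+\sqrt{2E}$ over the droplets which contain a transparent
particle and have $n>\ell$. Each term bounds all speeds in its droplet.
Use the first bound in \eqref{up1} for that droplet, replacing the maximum
by a sum, and the second bound for the other droplets. By translation
invariance,
\begin{equation}\label{tail}
\int_{\{q_1,\dots,q_N\in B_R\}}\Theta_\ell\,d\mu_N\le C(N,R)\,
\Ex\sum_{Q\in[0,1)^d,\ n>\ell}\big(n+|P|+n\sqrt E\,\big).
\end{equation}
Since $2n\sqrt E\le n^d+E$, \eqref{pack} shows that the right side is
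finite and tends to zero as $\ell\to\infty$.

\emph{A cut-off function.} Fix $R_0<c_1<c_2<c$. For $b\in[c_1,c_2]$ we use
balls of radius $b|A|$ in place of $c|A|$, and speak of $b$-drops. Start
from the transparent particles, as sets of one element. As long as
possible, unite one of the current sets with another one, or with a
particle not yet used, if their balls intersect. By Lemma \ref{drop}(a),
the final family $\cS_b$ does not depend on the order of the operations.

If each particle is displaced by at most $\ve$, every merger allowed for
$b$ remains allowed for $b+\ve$. Hence the sets of the new $\cS_b$ are
contained in those of the old $\cS_{b+\ve}$, and conversely. If
$b+\ve\le c$, they are also contained in the old droplets.

Partition $[c_1,c_2]$ into short intervals $I$, and define
$$\chi_{\cS,I}=\frac{|\{b\in I:\ \cS_b=\cS\}|}{c_2-c_1},\qquad
\chi_\ell=\sum_I\sum_{\cS}\chi_{\cS,I},$$
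where $\cS$ runs over the families whose sets have at most $\ell$
elements. The values of $b$ counted in $\chi_{\cS,I}$, and those counted in
$\chi_\ell$, form an interval whose endpoints move by at most $\ve$ under
the displacement above. So these functions are Lipschitz for the supremum
norm of the displacements, with a constant independent of $\ell$. We
smooth them by averaging over independent displacements with a smooth
density in $B_\ve$, $\ve<c-c_2$, and keep the notation. Locally,
$\chi_{\cS,I}$ depends only on the droplets containing transparent
particles, and $\chi_\ell$ only on those among them with $n>\ell$.
Therefore
\begin{equation}\label{cut}
|\tilde L\chi_{\cS,I}|\le C\Theta_0,\qquad
|\tilde L\chi_\ell|+|1-\chi_\ell|\le C\Theta_\ell.
\end{equation}

Let $I$ have endpoints $b_-<b_+$. Where $\chi_{\cS,I}\ne0$, each
$A\in\cS$ is a $(b_++\ve)$-drop, and
\begin{equation}\label{sep}
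|Q_A-Q_{A'}|\ge(b_--\ve)(|A|+|A'|)
\end{equation}
whenever $A'$ is another set of $\cS$ or a single particle outside these
sets. Choose the partition and $\ve$ so that $2\ell(|I|+2\ve)<c_1$. Then,
by \eqref{sep} and Lemma \ref{drop}(a), each $A\in\cS$ is at distance
more than $c_1>R_0$ from all other particles. This remains true if the
sets are replaced by any $(b_++\ve)$-drops with the same sizes and
centers. The same inequalities show that two such sets of equal size
coincide if their centers are within $c_1$. So, on the support of $g$,
only a bounded number of families contribute at a given configuration.

\emph{Comparison with an ordinary test function.} We claim that
\begin{equation}\label{claim}
\int\tilde L(g\chi_\ell)\,d\mu_N=0.
\end{equation}
Fix $I$, the sizes of the sets $A\in\cS$, and the distribution of the $N$
labels among them; let $A$ carry $k_A$ labels. The corresponding part of
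$g\chi_\ell$ has the form $\sum G(x,\eta)$. Here $x$ lists the $m$
particles of $\cS$, $\eta$ is the rest, and the sum is over the ordered
choices of the ordinary particles in $x$. On the support of $G$, the
momentum $P_A$ and the internal energy $E_A$ of each set are conserved by
$\tilde L$. By \eqref{tail}, \eqref{cut} and dominated convergence, we may
multiply $G$ by smooth cut-offs which make $P_A$ and $E_A$ bounded, and
$E_A$ bounded away from zero if $|A|\ge2$. Set
$$\phi\big((\dd_A)_{A\in\cS},\eta\big)=\int G\prod_Ad\lambda^{k_A}_{\dd_A},
\qquad G'=\phi\prod_A\zeta_A.$$
Here $\zeta_A$ is a smooth probability density with respect to
$\lambda^0_{\dd_A}$. It depends only on $E_A$ and the relative positions,
and is supported near a chain with spacing in $(R_0,2c_1)$. We regard $G'$
as a function of $m$ ordinary particles and of $\eta$.

On the supports of $G$ and $G'$ the sets $A$ are isolated. The internal
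motion of each set preserves the measure on its fiber. Hence, for almost
all data,
\begin{equation}\label{fib}
\int\tilde LG\prod_Ad\lambda^{k_A}_{\dd_A}
=\Big(\sum_A\frac{P_A}{|A|}\cdot\nabla_{Q_A}
+\sum_{j\in\eta}p_j\cdot\nabla_{q_j}\Big)\phi
=\int LG'\prod_Ad\lambda^0_{\dd_A}.
\end{equation}
Now compute $\int\sum\tilde LG\,d\mu_N$ from the definition of $\mu_N$, and
$\int LG'\,d\cC_m$ from the First Step. In both cases we draw the data of
the droplets and assign each set $A$ to a droplet. A droplet which receives
$s$ of the $m$ particles carries in both cases the factor
$n!/((n-s)!\,Z_\dd)$. The condition that its particles form a drop with
data $\dd$ involves $A$ only through $\dd_A$, by Lemma \ref{drop}(c) and
the isolation of $A$. So Fubini's theorem and \eqref{fib} give
$$\int\sum\tilde LG\,d\mu_N=\int LG'\,d\cC_m.$$
The function $\phi$ is bounded, and smooth in all variables except
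possibly the $E_A$. After mollifying it in these variables, the sum of
$G'$ over all $m$-tuples is a test function, so the right side vanishes by
(H3). The mollification is removed by dominated convergence, using (H1)
and (H2). This proves \eqref{claim}. Letting $\ell\to\infty$ and using
\eqref{tail} and \eqref{cut}, we obtain \eqref{free}. Thus $y_N$ is
invariant under the free flow.

\medskip
{\bf Fourth Step: Lower Bound.}\quad
Suppose that droplets with $n\ge2$ occur with positive probability. For
such a droplet, let $\nu_\dd$ be the marginal of $n\lambda^1_\dd/Z_\dd$ on
the transparent particle. It is a finite nonzero measure, its positions
lie in $B(Q,cn)$, and its velocity marginal has no atoms. Let
$$A_t=\{(q,p):\ q+tp\in B_c\},\qquad
\gamma=\Ex\sum_{n\ge2}\nu_\dd(A_t).$$
By translation invariance and \eqref{up1}, $\gamma$ is positive, finite
and independent of $t$.

On $A_t$, the velocity is confined under $\nu_\dd$ to a ball of radius
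$c(n+1)/t$. Hence $\nu_\dd(A_t)\to0$ as $t\to\infty$, uniformly in $Q$.
Fix $N$, and retain the droplets for which
$\sup_Q\nu_\dd(A_t)\le\gamma/(4N)$. Let $Y$ be the sum of $\nu_\dd(A_t)$
over the retained droplets. This selection does not depend on $Q$, so
$\Ex Y\ge\gamma/2$ for large $t$. We assign the $N$ labels to distinct
retained droplets, and use the Third Step and Jensen's inequality:
$$y_N\{q_1,\dots,q_N\in B_c\}=y_N(A_t^N)
\ge\Ex\,(Y-\gamma/4)_+^N\ge(\gamma/4)^N.$$
For large $N$ this contradicts \eqref{upper}.

So all droplets are single particles. Then $y_2$ is the second factorial
moment measure of $\mu$. It vanishes on pairs in contact, and it is
invariant under the free flow. Considering all rational times, we obtain
the proposition.
\end{proof}

\bigskip

\section{Ergodicity}

In this section $\mu$ is admissible, and $\Omega_\infty$ is the event that
some droplet is infinite. We show that $\mu$ is a mixture of Gibbs states
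on $\Omega_\infty$, and apply Proposition \ref{p1} on the complement.

By the ergodic theorem, $M^{-d}\sum_i\delta_{q_i/M}$ converges vaguely to
$\rho(\omega)\,dq$ almost surely, and $\rho>0$ almost surely on nonempty
configurations. Hence, for such a configuration, there is $\beta>0$ with
the following property: for each bounded set $B$ and all large $M$,
\begin{equation}\label{fat}
\text{every ball of radius $cM$ meeting $B$ contains at least
$\beta M^d$ particles.}
\end{equation}
Take a drop of large size $M$ containing a given particle, and add all
particles in its ball. The new drop has its center at distance $O(M)$ from
the origin, and its ball has radius at least $c\beta M^d$. As $d\ge2$, it
follows that on $\Omega_\infty$ all particles belong to one droplet.

\subsection{Linking distant particles}

\begin{Lemma}\label{far}
On $\Omega_\infty$, the invariance in {\rm(H4)} holds for all pairs of
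particles, whatever their distance.
\end{Lemma}

\begin{proof}
We work with a typical $\omega\in\Omega_\infty$ and two of its particles
$i,j$.

{\bf Step 1: Large gatherable sets.}
Apply Lemma \ref{gather} to arbitrarily large drops $S$ containing a
fixed particle. If (i) always occurs, let $T$ be the final cluster
containing $S$. If (ii) occurs for some $S$, let $T$ be a large connected
subset of the infinite cluster which contains a fixed particle of $S$ and
the moved clusters lying in that cluster. If (iii) occurs for some $S$,
let $T$ be the largest cluster meeting $S$ at a late stage. After passing
to a subsequence, we obtain in each case gatherable sets $T$ of sizes
$M\to\infty$, all containing one particle $i_0$. After the cold moves,
$D(T)$ meets a fixed bounded set, $O(M)$ particles have moved, and they
lie within $O(M)$ of the origin.

{\bf Step 2: A path of positions.}
If the potential energy is disregarded, a connected set $A$ can be brought
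into contact with any particle in $D(A)$, while staying connected and
keeping its center. To do so, shrink it by a homothety, deform it into a
small chain pointing at the particle, and expand the chain.

After the cold moves, we use this to add to $T$, one by one, all particles
in $D(T)$. By \eqref{fat}, the resulting set has at least
$\beta M^d-O(M)$ particles, and its center is within $O(M)$ of the origin.
We fix $M$ so large that its ball contains $i$, $j$ and all particles
moved before, and we add these as well. Let $T'$ be the final connected
set. Let $E_*$ be the oscillation of the potential energy along this path.
The path and $E_*$ depend only on the positions.

{\bf Step 3: A supply of kinetic energy.}
Consider the equivalence relation generated by membership in a common
gatherable set. It is translation covariant and universally measurable,
and the class of $i_0$ is infinite. Almost surely, an infinite class
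contains either none or infinitely many particles with velocity in a
given rational ball. Otherwise, each of its particles could send unit mass
to those finitely many particles, contradicting the mass transport
principle.

Thus the class of $i_0$ has infinitely many velocities in each of two
balls at positive distance. We can therefore choose a finite set
$W\supset T$, built from $T$ by successively adding gatherable sets which
meet the set already built, such that
$$K_{W\setminus\{i,j\}}>2E_*.$$

{\bf Step 4: Conclusion.}
Let $R$ be so large that $B_R$ contains the initial positions of all
particles used so far, including those needed to gather the parts of $W$.
Let $x$ list the particles in $B_R$, and let $\eta$ be the rest. Rotate
$p_{ij}$ arbitrarily. By (H2), almost surely the velocities stay pairwise
distinct under every such rotation. Also $K_W>2E_*$.

By Lemmas \ref{gl} and \ref{link}(b), $W$ is linked at these positions
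whenever the velocities are pairwise distinct. On the sphere of velocities
with given $P_W$ and $K_W$, coincidences form finitely many submanifolds
of codimension at least two. So there is a $W$-path with fixed positions,
along which $W$ is linked, ending at a point $x'$ with distinct velocities
and $K_T>E_*$.

Starting from $x'$, perform the cold moves and then the path of Step 2,
rescaling the relative velocities of the moving set. The cold moves do not
decrease $K_T$, and adding a particle to a set does not decrease its
kinetic energy $K$. Hence the moving set always has $K>0$, and it is
linked because it is connected. At the end $T'$ is linked. By Lemma
\ref{link}(a), $T'$ is linked at $x'$. So $T'\cup W$ is linked at $x'$,
and hence at the starting point of the $W$-path.

We have shown that $X^J_{ij}\sigma^\eta=0$ near the whole orbit of $x$
under the rotations of $p_{ij}$. The points with this property form a
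rotation invariant open set, on which $\sigma^\eta$ is rotation invariant.
For each integer $R$, this gives a rotation invariant event on which
$\cC_2$ is invariant. These events cover $\Omega_\infty$ up to a null set,
and $\Omega_\infty$ does not depend on the velocities.
\end{proof}

\subsection{The Gibbs property}
We now prove Theorem \ref{mt}(a).

{\bf Step 1: The velocities.}
Condition on the positions, on $\Omega_\infty$. By Lemma \ref{far}, the law
of the velocities is invariant under all pair rotations, and in particular
it is exchangeable. By de Finetti's theorem, the velocities are
independent with a common law $f$, given the positions and their limiting
empirical law $f$. Moreover, $f\otimes f$ is invariant under the rotations
of $p_1-p_2$.

This invariance survives convolution of $f$ with an isotropic Gaussian.
The logarithm of the resulting smooth positive density is a collision
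invariant, hence a linear combination of $1$, $p$ and $|p|^2$. So
$f=g_{u,\theta}$, where $\theta>0$ by (H2). The parameters $u$ and $\theta$
are translation invariant random variables.

Condition on $u$, $\theta$ and the translation invariant events of the
positions. Each conditional state $\nu$ is an ergodic point process with
independent velocities of law $g_{u,\theta}$, and is therefore ergodic. So
these are the ergodic components of $\mu$ on $\Omega_\infty$.

{\bf Step 2: Stationarity of the components.}
Let $G$ be a finite vector of functions, each of which is either a test
function of the positions or of the form $\sum_i\varphi(q_i)\psi(p_i)$
with $\varphi,\psi\in C_c^\infty$. Let $\ov G$ be the limit of its spatial
averages over $B_R$. For a test function $F$ and $h\in C_c^\infty$, apply
(H3) to the product of $F$ and $h$ of the average over $B_R$. Letting
$R\to\infty$, we get
\begin{equation}\label{comp}
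\Ex\big[h(\ov G)\,LF\big]=-\Ex\big[F\,\nabla h(\ov G)\cdot\ov{LG}\,\big].
\end{equation}
On $\Omega_\infty$ we have $\ov{LG}=\int LG\,d\nu=0$. Indeed, after the
velocities are integrated out, the transport terms vanish by translation
invariance, and the mean force vanishes because $\nabla V$ is odd.

We must also localize $h$ on $\Omega_\infty$. Consider the density of the
particles which belong to a drop of size at least $k$. It equals $\rho>0$
on $\Omega_\infty$. On the complement it is at most $k^{1-d}/|B_c|$, by the
first inequality in \eqref{pack}, applied to the ergodic components. Since
being a drop is an open condition, the number of such particles in the
open unit cube is an increasing limit of test functions $G_{k,l}$ of the
positions. Hence, up to null sets,
$$\Omega_\infty=\bigcup_{k,l}\big\{\ov{G_{k,l}}>k^{1-d}/|B_c|\big\}.$$
Include $G_{k,l}$ in $G$, and take $h$ supported where the corresponding
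inequality holds. Then the right side of \eqref{comp} vanishes. The
averages $\ov G$ determine $\nu$. It follows that, for each test function
$F$,
\begin{equation}\label{stat}
\int LF\,d\nu=0\qquad\text{for almost every component $\nu$ on }
\Omega_\infty.
\end{equation}

{\bf Step 3: The positions.}
Use \eqref{stat} for a countable dense family of functions
$$F=\sum_i\psi(p_i)\varphi(q_i)G(\omega\setminus\{x_i\}),$$
where $\varphi,\psi\in C_c^\infty$, and $G$ is a test function of the
positions which vanishes when there are too many particles in a large
ball. For a fixed $\nu$ we may then take $\psi$ odd about $u$, so that
$\int\psi g_{u,\theta}=0$ and
$\int p\,\psi g_{u,\theta}=\theta\int\nabla\psi\,g_{u,\theta}$. The
Campbell measure $\cC$ of the positions under $\nu$ therefore satisfies
$$\int\big(\theta\nabla\varphi(q)-\varphi(q)\nabla_qU(q|\eta)\big)
G(\eta)\,d\cC=0.$$
Hence $\cC(dq,d\eta)=e^{-U(q|\eta)/\theta}\,dq\,\kappa(d\eta)$ for some
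measure $\kappa$.

To identify $\kappa$, let $a_R(\eta)\le1$ be the average of
$e^{-U(q|\eta)/\theta}$ over $q\in B_R$. By ergodicity, $a_R$ tends
$\nu$-almost surely to a constant $a>0$. Removing one particle does not
change this limit, so $a_R\to a$ also $\kappa$-almost everywhere. For a
bounded local function $G$ of the positions,
$$\int Ga_R\,d\kappa=\frac1{|B_R|}\int\sum_{q_i\in B_R}
G(\omega\setminus\{x_i\})\,d\nu\ \longrightarrow\ \rho\int G\,d\nu.$$
With $G=1$, Fatou's lemma shows that $\kappa$ is finite. Dominated
convergence then gives $\kappa=(\rho/a)\nu$ on the positions. This is
\eqref{gnz} with $z=\rho/a$, so $\nu$ is a Gibbs state.

Finally, by \eqref{stat}, the restriction of $\mu$ to $\Omega_\infty$
satisfies (H3), and hence so does its restriction to the complement. If
the latter is not zero, then after normalization it is an admissible state
with finite droplets. Proposition \ref{p1} completes the proof of Theorem
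\ref{mt}(a). \qed

\subsection{States without encounters}
To prove Theorem \ref{mt}(b), we show that the second state in (a) is
concentrated on the empty configuration. A more general result for the
ideal gas is given in \cite{ES}; here a short argument suffices.

Suppose the contrary. By the ergodic theorem there are $v,\delta>0$ such
that $\mu(A_\ell)\ge\delta$ for all large $\ell$. Here $A_\ell$ is the
event that $[0,\ell)^d\times[-v,v)^d$ contains at least $\delta\ell^d$
particles, no two of which are ever in contact under the free flow.

Fix the positions of at least $\delta\ell^d$ particles in $[0,\ell)^d$,
and let their velocities be independent and uniform in $[-v,v)^d$. Put
$\ve=c/(2\sqrt d)$, and let $M$ be a large integer. At stage
$j=1,\dots,m$, we reveal for each velocity the $M$-adic cube of side
$s_j=2vM^{-j}$ which contains it. Consider the time $t_j=\ve/s_j$. Before
stage $j$, the position of each particle at time $t_j$ is uniform in a
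cube of side $M\ve$. Stage $j$ selects, independently for each particle,
one of its $M^d$ cells of side $\ve$.

For $\ell$ large, depending on $m$ and $M$, the centers of these cubes lie
in a cube of side $2\ell$. Cover it by boxes of side $M\ve/2$. If $M$ is
large, depending only on $\delta$, $\ve$ and $d$, there are at most
$\delta\ell^d/2$ boxes. We can then form $\delta\ell^d/4$ disjoint pairs
of particles whose cubes overlap. Each pair selects two intersecting
cells with probability at least $M^{-2d}$, and is then in contact at time
$t_j$. So the probability of no contact at the times $t_1,\dots,t_m$ is at
most $\exp(-m\delta M^{-2d}\ell^d/4)$.

On $[0,\ell)^d\times[-v,v)^d$, the state $\pi$ has density at most
$e^{(2v\ell)^d}$ with respect to the Poisson process of unit intensity.
Hence
$$\log\frac1{\pi(A_\ell)}\ge\Big(\frac{m\delta}{4M^{2d}}-(2v)^d\Big)\ell^d.$$
On the other hand, the entropy inequality gives
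$$\mu(A_\ell)\log\frac1{\pi(A_\ell)}\le C\ell^d+\log2.$$
Taking first $m$ and then $\ell$ large, we contradict
$\mu(A_\ell)\ge\delta$. Theorem \ref{mt} is proved. \qed

\bigskip

\section{Appendix}

We prove here the two lemmas on finitely many particles which were used
above. The first one contains the consequences of \eqref{null}; compare
the commutator computations in \cite{LO}.

\begin{Lemma}\label{link}
Let $\sigma=\sigma^\eta$ satisfy \eqref{null}.
\begin{itemize}
\item[(a)] Let $A$ be linked at every point of an $A$-path from $x$ to
$x'$. Then there is a local diffeomorphism $\Psi$ with $\Psi(x)=x'$,
$\Pi_A\circ\Psi=\Pi_A$ and $\sigma\circ\Psi=\sigma$. A set $T\supset A$ is
linked at $x$ if and only if it is linked at $x'$. The same holds for $T$
disjoint from $A$, provided that $A$ stays at distance more than $R_0$
from all other particles.
\item[(b)] If $S$ and $T$ intersect and are linked at $x$, then so is
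$S\cup T$.
\item[(c)] A connected set $A$ with $K_A>0$ is linked.
\end{itemize}
\end{Lemma}

\begin{proof}
The smooth fields annihilating $\sigma$ on an open set are closed under
sums, commutators and multiplication by smooth functions.

(a) Cover the path by finitely many charts in which $\Pi_A$ is a
projection and $\sigma$ depends only on $\Pi_A$. Let $\Psi$ be a
composition of translations along the fibers in these charts. If
$T\supset A$, then $\Psi$ preserves $\Pi_T$. If $A$ does not interact with
the other particles, then $\Psi$ can be chosen to act on, and depend on,
the particles of $A$ only. In both cases $\Psi$ maps $T$-fields to
$T$-fields, and it preserves the condition $K_T>0$.

(b) Take $j\in S\cap T$. Since $K_S,K_T>0$, there are $i\in S$ and $k\in T$
with $p_{ij}\ne0$ and $p_{jk}\ne0$. Using the particle $j$, we can split
any $(S\cup T)$-field smoothly as $Y=Y_S+Y_T$. Here $Y_S$ moves only $S$
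and preserves $Q_S$ and $P_S$, and similarly for $Y_T$. We have
$Y_SH=-Y_TH$. If this quantity vanishes, then $Y$ is the sum of an
$S$-field and a $T$-field, and annihilates $\sigma$. So it suffices to find
one $(S\cup T)$-field which annihilates $\sigma$ and has a splitting with
$Y_SH\ne0$ at $x$; we can then subtract a multiple of it from any $Y$.

If $i=k$, take $Y=0$ and $Y_S=-Y_T=p_{ij}\cdot(\nabla_{p_i}-\nabla_{p_j})$.
If $i\ne k$, take
$$[X^J_{ij},X^{J'}_{jk}]=JJ'p_{jk}\cdot(\nabla_{p_i}-\nabla_{p_j})
-J'Jp_{ij}\cdot(\nabla_{p_j}-\nabla_{p_k}),$$
with $Y_S$ the first term. Then $Y_SH=-Jp_{ij}\cdot J'p_{jk}$. This is
nonzero for some $J$ and $J'$, unless $d=2$ and $p_{ij}\cdot p_{jk}=0$. In
that case a small rotation of $p_{ij}$ makes $p_{ij}\cdot p_{jk}\ne0$, and
keeps $S$ and $T$ linked. We then return to $x$ by (a).

(c) First let $A=\{i,j\}$. The fibers of $\Pi_A$ have dimension $2d-1$. The
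fields $X^J_{ij}$ span the $d-1$ directions in which only the velocities
move. By \eqref{comm}, the fields $[X^J_{ij},L]$ and
$[X^J_{ij},[X^J_{ij},L]]$ are $A$-fields which move $q_i$ with velocities
$Jp_{ij}$ and $2J^2p_{ij}$. These vectors span $\R^d$, so $A$ is linked.

In general, $A$ contains a pair in contact with different velocities, and
we add the other particles one at a time. Suppose that $S\subset A$ is
linked, and that $k\in A\setminus S$ is in contact with $j\in S$. After a
short $S$-path we may assume that $p_j\ne p_k$. Then $\{j,k\}$ is linked,
so $S\cup\{k\}$ is linked by (b), and we return by (a).
\end{proof}

The second lemma says that a cluster can be stretched at no cost in
energy. This is where the monotonicity of $V$ is needed.

\begin{Lemma}\label{chain}
Consider a finite connected set of distinct points, a line through its
center, and a number $s\in(2R_0,2c)$. The set can be deformed into a chain
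with spacing $s$ on this line, in such a way that it stays connected, its
points stay distinct, its center is fixed, and its potential energy does
not increase.
\end{Lemma}

\begin{proof}
The center can be kept fixed by translating the whole set, so we ignore
it. Fix $2R_0<r'<r<2c$.

We first make all distances at least $r'$. Call blocks the components of
the graph which joins points at distance less than $r$. Choose pairs in
contact which join the blocks into a tree. Dilate each block by a factor
growing from $1$ to $1+\delta$, and translate the blocks so that the
relative positions in the chosen pairs do not change. Take $\delta$ so
small that $(1+\delta)r<2c$ and different blocks stay at distance more
than $r'$. This $\delta$ depends only on $r$, $r'$, $c$ and the number of
points. The set stays connected. Different blocks do not interact, and
distances inside a block increase, so the potential energy does not
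increase. The minimal distance is multiplied by at least $1+\delta$, or
becomes at least $r'$. After finitely many repetitions all distances are
at least $r'$.

Let $e$ be a unit vector along the line. Take as root a point $q_0$ with
maximal $e\cdot q_0$, and choose a spanning tree of the contact graph.
Remove a leaf other than the root. The remaining points are connected, and
the closed balls of radius $R_0$ around them are disjoint. Since $d\ge2$,
the union of the balls $B(q_j,2c)$ around them, with these closed balls
removed, is connected. Within it we move the leaf to $q_0+se$, keeping the
set connected and the potential energy zero. We move the next leaf to
$q_0+2se$ in the same way, and continue until the chain is complete.
\end{proof}

\bigskip

\end{document}
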